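\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbS{\mathbb{S}}
\def\AAA{\mathfrak{A}}
\def\LLL{\mathfrak{L}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\Hil{\mathcal{H}}
\def\Cc{C^\infty_{\mathrm{c}}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\vol{\mathrm{vol}}
\def\supp{\operatorname{supp}}

\title{Black hole evaporation obstructs the gluing of Hadamard states}
\author{Claude}
\date{Autonomous unpublished manuscript}

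\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Klein-Gordon field has no Hadamard state on a large class of spherically symmetric spacetimes describing the complete evaporation of a black hole. For these spacetimes this answers a question left open by Janssen. We define the theory by gluing its restrictions to globally hyperbolic patches, using the descent construction for Haag-Kastler stacks. The algebras glue, but the physical states do not: 1.)~If the field obeys Einstein causality, no state is Hadamard on both a sphere of the event horizon and a sphere of the Cauchy horizon. This holds under a curvature condition which is automatic for non-negative mass and radial null matter, and it covers Vaidya models with any evaporation law. 2.)~For Hawking's law, the conclusion holds without any causality assumption across the endpoint. 3.)~Both results persist if the Hadamard condition is weakened to continuity of the subtracted two-point function, or replaced by local normality.
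\end{abstract}

\tableofcontents

\section{Introduction and summary}
In the picture of black hole evaporation proposed by Hawking \cite{Hawking}, the event horizon shrinks to an endpoint and the black hole disappears. The resulting spacetime is not globally hyperbolic, and the outgoing light cone of the endpoint is a Cauchy horizon. The picture is the usual setting for discussions of information loss, see e.g.\ \cite{UnruhWald}, so it is important to know whether it can carry a non-singular quantum field. Calculations in two-dimensional models have long suggested that it cannot \cite{Hiscock,HawkingStewart}, and that a singular pulse, or thunderbolt, leaves the endpoint. These calculations concern particular states and particular prescriptions at the singularity. In the algebraic framework, Janssen \cite{Janssen} constructed field algebras on evaporation spacetimes which satisfy Kay's F-locality condition \cite{Kay}, and he left open the existence of physically reasonable states on them. See also the survey \cite[Section 10]{KayReview}. The general no-go theorem of Kay, Radzikowski and Wald \cite{KRW} does not apply, since it requires a compactly generated Cauchy horizon. The results of Hollands, Wald and Zahn \cite{HWZ} concern the inner horizons of stationary black holes.

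The aim of this paper is to answer this question in the negative, in four dimensions, for all states, and for all masses and curvature couplings. Our starting point is the approach to descent of Benini, Grant-Stuart and Schenkel \cite{BGS}. They glue theories given on the members of a cover by a universal construction which enforces Einstein causality, and they show that this recovers the Klein-Gordon field on a globally hyperbolic spacetime. We apply the same construction to a spacetime which is not globally hyperbolic. It produces the universal Klein-Gordon field which is locally canonical and causal, without any choice of boundary condition at the singularity. Descent then determines its commutator along the outgoing light rays which narrowly escape the black hole, however close to the endpoint they pass. This is all the information about the dynamics that we shall need.

Our first main result, Theorem \ref{theo:causal}, states that no state of the glued theory is Hadamard on both a sphere of the event horizon and a sphere of the Cauchy horizon. A state which is initially Hadamard is therefore singular somewhere on each such sphere of the Cauchy horizon. The reason is that the escaping rays accumulate on both horizons. Regularity at the event horizon entangles the modes on these rays with modes inside the black hole. Regularity at the Cauchy horizon entangles them with modes to the future of the endpoint, and the two requirements are incompatible. This is a variant of the monogamy argument of \cite{Mathur,AMPS}, in which smoothness of the Cauchy horizon replaces the assumption that evaporation is unitary. The theorem needs a bound on the curvature integrated over thin strips of escaping rays. By Proposition \ref{prop:automatic}, this bound is automatic if the mass is non-negative and the matter consists of radial null fluxes, whatever their strength.

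One might hope to restore regularity by letting the interior influence the late region. Our second main result, Theorem \ref{theo:acausal}, excludes this whenever the escaping rays undergo a power-law redshift. It uses only the usual commutation relations on a globally hyperbolic region preceding the Cauchy horizon. In Theorem \ref{theo:Vaidya} we show that the first result applies to Vaidya models with an arbitrary evaporation law, and the second to Hawking's law. Both proofs use scaling limits onto null hypersurfaces, a technique which goes back to \cite{HNS,FH,KayWald} and was developed further in \cite{SummersVerch,MorettiPinamonti}. Here two such limits are taken at once, at two different horizons.

The paper is organized as follows. Section \ref{sec:prelim} recalls the Klein-Gordon field and introduces the geometries we consider. Section \ref{sec:gluing} defines the glued theory and shows that it is non-trivial. Section \ref{sec:states} contains the obstructions for states. After preparations in Subsection \ref{subsec:prep}, we treat causal fields in Subsection \ref{subsec:causal}, arbitrary fields in Subsection \ref{subsec:acausal}, locally normal states in Subsection \ref{subsec:normal} and examples in Subsection \ref{subsec:examples}. Appendix \ref{app:Vaidya} supplies the Lorentzian geometry needed for these examples.

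\paragraph{Remarks about the scope of the results:} We consider a free scalar field on a fixed background which is spherically symmetric near the endpoint. The states need not be symmetric or quasi-free. We do not claim that every metric with Hawking's conformal diagram satisfies our hypotheses, and we do not compute a rate of divergence for the stress-energy tensor.

\section{\label{sec:prelim}Preliminaries}

\subsection{The Klein-Gordon field and Hadamard states}
A \textit{spacetime} is a smooth, time-oriented and strongly causal Lorentzian $4$-manifold of signature $({-}{+}{+}{+})$. We fix $m\geq 0$ and $\xi\in\bbR$ and set $P:=-\Box+m^2+\xi R$. On a globally hyperbolic spacetime $U$, let $E_U=E_U^+-E_U^-$ be the retarded-minus-advanced Green's operator and let $\tau_U(F,G):=\int_U F\,E_UG\,\vol$. We use the following standard facts, see \cite{BGP} for the first two and \cite[Section 6.5]{DH} for the third.
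\begin{itemize}
\item[(F1)] The form $\tau_U$ is antisymmetric, vanishes on causally disjoint supports and descends to a non-degenerate form on $\LLL(U):=\Cc(U)/P\Cc(U)$. If $U'\subseteq U$ is open and causally convex, then $U'$ is globally hyperbolic and $\LLL(U')\to\LLL(U)$ is injective and preserves the forms.
\item[(F2)] If $\chi$ is smooth, equal to $0$ in the past of one Cauchy surface and to $1$ in the future of another, then $F$ and $P(\chi E_UF)$ have the same class in $\LLL(U)$.
\item[(F3)] The operator $E_U:H^{-1/2}_{\mathrm{comp}}(U)\to H^{1/2}_{\mathrm{loc}}(U)$ is continuous.
\end{itemize}
The \textit{Klein-Gordon algebra} of $U$ is the unital $\ast$-algebra generated by symbols $\phi(F)$, depending linearly on $F\in\Cc(U)$, subject to $\phi(F)^\ast=\phi(\overline F)$, $\phi(PF)=0$ and the canonical commutation relations (CCR)
\begin{equation}\label{eqn:CCR}
[\phi(F),\phi(G)]=-\ii\,\tau_U(F,G)\,1\quad.
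\end{equation}
Given a state $\omega$, we write $\omega_2(F,G):=\omega(\phi(F)\phi(G))$. We denote by $\Phi(F)$ the vector which represents $\phi(F)$ in the GNS Hilbert space, so that $\langle\Phi(\overline F),\Phi(G)\rangle=\omega_2(F,G)$.

Let $\N^+$ be the set of null covectors which are positive on future-directed timelike vectors, and let $\N^-:=-\N^+$. A state on the Klein-Gordon algebra of $U$ is \textit{Hadamard} if $\omega_2$ is a distribution with wavefront set contained in $\N^-\times\N^+$, see \cite{Radzikowski,SVW}. We shall exclude a much larger class of states.
\begin{defi}\label{def:weak}
A state $\omega$ is \textit{weakly Hadamard} at a point $x$ if there are a globally hyperbolic causally convex open neighborhood $U$ of $x$ and a Hadamard state on $U$, with two-point function $H$, such that $\omega_2-H$ is a continuous function on $U\times U$.
\end{defi}
This is the regularity which defines $\langle\phi^2\rangle$ by point splitting. The stress-energy tensor requires two more derivatives. The points at which a state is weakly Hadamard form an open set.

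\subsection{Evaporation ends}
We isolate the part of Hawking's diagram which enters our proofs.
\begin{defi}\label{def:end}
An \textit{evaporation end} of a spacetime $M$ is a pair of causally convex open subsets $N,O\subseteq M$ with the following properties.
\begin{itemize}
\item[(E1)] There are $\delta>0$ and $v_-<v_0\leq v_1<v_+$ such that $N\cong L\times\bbS^2$, where
\[
L=\big\{(u,v)\in(-\delta,\delta)\times(v_-,v_+)\,:\,u<0\text{ or }v<v_0\big\}\quad.
\]
The metric on $N$ is $-\Omega^2\,\dd u\,\dd v+r^2 g_{\bbS^2}$, with $\Omega$ and $r$ smooth and positive on $L$. Both $u$ and $v$ increase to the future.
\item[(E2)] One has $O\cong(-\delta',\delta')\times(v_1,v_+)\times\bbS^2$, with metric $-\widetilde\Omega^2\,\dd w\,\dd v+r^2g_{\bbS^2}$ of the same type. The overlap is $N\cap O=O\cap\{w<0\}=N\cap\{v>v_1\}$. On it $v$ and the angles agree, and $w=h(u)$ for an increasing diffeomorphism $h:(-\delta,0)\to(-\delta',0)$.
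\item[(E3)] The region $N\cap\{u>0\}$ is causally disjoint from $O$.
\end{itemize}
\end{defi}
The hypersurface $\{u=0\}$ is a piece of the event horizon, $\{u>0\}$ lies inside the black hole, and $\{w=0\}$ is a piece of the Cauchy horizon. The function $h$ is the ray-tracing map. Both $N$ and $O$ are globally hyperbolic, since each causal diamond lies in the product of a compact coordinate rectangle with $\bbS^2$. We fix $v_H\in(v_-,v_0)$ and $v_C\in(v_1,v_+)$ and consider the spheres
\[
S_H:=\{u=0,\ v=v_H\}\subseteq N\quad,\qquad S_C:=\{w=0,\ v=v_C\}\subseteq O\quad.
\]

The metric $-\Omega^2\dd u\,\dd v$ on $L$ has area element $\dd A=\frac12\Omega^2\dd u\,\dd v$, wave operator $\Box_2=-4\Omega^{-2}\partial_u\partial_v$ and Gauss curvature $K=2\Omega^{-2}\partial_u\partial_v\log\Omega^2$. For a function $\psi$ on $L$ one has
\begin{equation}\label{eqn:reduced}
P(\psi/r)=r^{-1}\big(4\Omega^{-2}\,\partial_u\partial_v\psi+V\psi\big)\quad,\qquad V:=\frac{\Box_2r}{r}+m^2+\xi R\quad.
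\end{equation}
\begin{defi}\label{def:tame}
Let $D_\varepsilon:=[-2\varepsilon,-\varepsilon]\times[v_H,v_C]$.
\begin{itemize}
\item[(a)] The end is \textit{tame} if $\liminf_{\varepsilon\to0}\int_{D_\varepsilon}(|K|+|V|)\,\dd A<\infty$.
\item[(b)] The end has \textit{redshift exponent} $a$ if $\limsup_{\varepsilon\to0}\int_{D_\varepsilon}|V|\,\dd A<\infty$ and $h(\lambda u)/h(u)\to\lambda^a$ as $u\to0^-$, for all $\lambda>0$.
\end{itemize}
\end{defi}
On the overlap we have $\Omega^2=\widetilde\Omega^2\,h'(u)$. Both $\Omega(u,v_H)$ and $\widetilde\Omega(h(u),v_C)$ have positive limits as $u\to0^-$. Integrating $K\,\dd A=\partial_u\partial_v\log\Omega^2\,\dd u\,\dd v$ therefore gives
\begin{equation}\label{eqn:redshift}
\int_{[u_1,u_2]\times[v_H,v_C]}K\,\dd A=\log\frac{h'(u_2)}{h'(u_1)}+o(1)\qquad\text{for }u_1<u_2<0\text{ and }u_1\to0\quad.
\end{equation}
This identity makes tameness automatic in many cases. Define the Misner-Sharp mass $\varpi$ by $1-2\varpi/r=g(\nabla r,\nabla r)$. Let $\rho_1$ be the trace of the Ricci tensor over the $(u,v)$-directions and let $\rho_2$ be its eigenvalue in the angular directions. Neither involves the null fluxes $\mathrm{Ric}_{uu}$ and $\mathrm{Ric}_{vv}$.
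\begin{propo}\label{prop:automatic}
Suppose that there are $0<\theta<1$ and a function $b\geq0$ such that, on the strips $D_\varepsilon$,
\begin{equation}\label{eqn:matter}
\tfrac12|\rho_1|+|\rho_2|\leq\theta\,\frac{2\varpi}{r^3}+b\quad,\qquad\limsup_{\varepsilon\to0}\int_{D_\varepsilon}(b+m^2)\,\dd A<\infty\quad.
\end{equation}
Then the end is tame. In particular, it is tame whenever $\varpi\geq0$ and $\rho_1=\rho_2=0$.
\end{propo}
\begin{proof}
Put $\Lambda:=2\varpi/r^3$. The curvature formulas for warped products give
\begin{equation}\label{eqn:warped}
\frac{\Box_2r}{r}=\Lambda-\rho_2\quad,\qquad K=\Lambda-\rho_2+\tfrac12\rho_1\quad,\qquad R=\rho_1+2\rho_2\quad.
\end{equation}
By \eqref{eqn:matter} we have $\Lambda\geq-b/\theta$ and $K\geq(1-\theta)\Lambda-b$. Hence there are positive constants with
\begin{equation}\label{eqn:domination}
|K|+|V|\leq C_1K+C_2b+m^2\quad.
\end{equation}
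It now suffices to show that $\liminf_{\varepsilon\to0}\int_{D_\varepsilon}K\,\dd A\leq\log2$. If this failed, \eqref{eqn:redshift} would give $h'(-\varepsilon)\geq2h'(-2\varepsilon)$ for all small $\varepsilon$. Then $\int_{-\varepsilon}^{-\varepsilon/2}h'\,\dd u\geq\int_{-2\varepsilon}^{-\varepsilon}h'\,\dd u$ for all small $\varepsilon$, which contradicts the boundedness of $h$.

For the last statement take $b=0$. We must check that the area of $D_\varepsilon$ is bounded. As $K\geq0$, the function $\partial_u\log\Omega^2$ is non-decreasing in $v$. Integrating it from a fixed value of $u$ gives $\Omega^2(u,v)\leq C\,\Omega^2(u,v_C)\leq C'h'(u)$ on the strips, and $h'$ is integrable.
\end{proof}

\section{\label{sec:gluing}Gluing the theory}

\subsection{Definition and descent}
Every spacetime $M$ has a cover $\U=\{U_i\}$ by globally hyperbolic causally convex open subsets. The Klein-Gordon theories on the $U_i$ agree on overlaps, so they form a descent datum in the sense of \cite{BGS}. The following definition presents by generators and relations the theory which their left adjoint $j_{\U\,!}$ glues from this datum. It does not require $M$ to be globally hyperbolic.
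\begin{defi}\label{def:glued}
For a causally convex open subset $U\subseteq M$, let $\AAA(U)$ be the unital $\ast$-algebra generated by symbols $\phi(F)$, depending linearly on $F\in\Cc(U)$, with the following relations.
\begin{itemize}
\item[(G1)] $\phi(F)^\ast=\phi(\overline F)$ and $\phi(PF)=0$.
\item[(G2)] $[\phi(F),\phi(G)]=-\ii\,\tau_{U_i}(F,G)\,1$ if $F$ and $G$ are supported in a common $U_i$.
\item[(G3)] $[\phi(F),\phi(G)]=0$ if $F$ and $G$ are supported in causally disjoint open subsets.
\end{itemize}
\end{defi}
Every Klein-Gordon field on $M$ which satisfies the CCR near each point and obeys Einstein causality generates a quotient of $\AAA(M)$, for some cover. A no-go theorem for $\AAA(M)$ therefore applies to all such fields, including those whose commutators are not central.

The next statement is the descent property of \cite[Subsection 4.4]{BGS}, which builds on an argument of Dappiaggi and Lang \cite{DappiaggiLang}. We include a proof in the form we need.
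\begin{propo}\label{prop:descent}
If $U\subseteq M$ is causally convex, open and globally hyperbolic, then $\AAA(U)$ is the Klein-Gordon algebra of $U$. In particular, $\AAA$ does not depend on the cover.
\end{propo}
\begin{proof}
By (F1), the relations (G2) and (G3) follow from \eqref{eqn:CCR}. For the converse, let $F,G\in\Cc(U)$. Choose a Cauchy temporal function $t:U\to\bbR$ \cite{BernalSanchez} and a complete Riemannian metric on $U$. The set $Z:=\{t=0\}\cap J_U(\supp F\cup\supp G)$ is compact and acausal.

For small $\eta>0$, any two $\eta$-balls centered on $Z$ are causally disjoint or lie in a common $U_i$. Otherwise, letting $\eta\to0$ and using that the causal relation of $U$ is closed, the centers would subconverge to two causally related points of $Z$. These points coincide, so the balls eventually lie in a common $U_i$, which is a contradiction.

Cover $Z$ by finitely many such balls. By (F2), with $\chi$ varying only where $|t|$ is small, we may assume that $F$ and $G$ are supported in their union. A partition of unity splits $F$ and $G$ into pieces supported in single balls. Each pair of pieces satisfies \eqref{eqn:CCR} by (G2) or (G3), and summing over the pairs proves the claim.
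\end{proof}

\subsection{Non-triviality}
The following criterion shows that the obstructions below are not caused by a collapse of the algebra. It is a causal version of the existence results in \cite{Janssen}.
\begin{propo}\label{prop:nontrivial}
Let $M=M^-\cup M^+$ be a cover by globally hyperbolic causally convex open subsets, and let $\B\subseteq M^-$ be open and causally disjoint from $M^+$. Suppose that $U\subseteq\B\cup M^+$ whenever $U$ and $U'$ are causally disjoint open subsets with $U'\not\subseteq M^-$. Then both maps $\AAA(M^\pm)\to\AAA(M)$ are injective.
\end{propo}
\begin{proof}
We work with real test functions. Let $\LLL^0:=\LLL(M^-\cap M^+)$ and let $\LLL_\B\subseteq\LLL(M^-)$ be the image of $\Cc(\B)$. The form on $\LLL^0$ is non-degenerate and $\LLL_\B$ is orthogonal to $\LLL^0$, so $\LLL_\B\cap\LLL^0=0$. Choose complements $\LLL(M^\pm)=\LLL^0\oplus C^\pm$ with $\LLL_\B\subseteq C^-$. Extend the two forms to an antisymmetric form $\tau$ on $\LLL:=\LLL^0\oplus C^-\oplus C^+$ by $\tau(C^-,C^+)=0$. A partition of unity defines a map $\Cc(M)\to\LLL$, which is independent of the partition and annihilates $P\Cc(M)$.

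We claim that $\tau(F,G)=0$ if $F$ and $G$ are supported in causally disjoint open subsets $U$ and $U'$. We may assume that each of these lies in $M^-$ or in $M^+$. The claim is clear if both lie in the same patch, so suppose that $U\subseteq M^-$, $U'\subseteq M^+$ and $U'\not\subseteq M^-$. Then $F$ is the sum of a function supported in $\B$ and one supported in $U\cap M^+$. Both are $\tau$-orthogonal to $G$.

Hence $\AAA(M)$ maps to the CCR algebra of $(\LLL,\tau)$, and the latter contains the CCR algebras of the subspaces $\LLL(M^\pm)$.
\end{proof}

\section{\label{sec:states}Obstructions to gluing states}

\subsection{\label{subsec:prep}Preparations}
For a Schwartz function $\alpha$ on $\bbR$, with Fourier transform $\hat\alpha(k)=\int\alpha(x)e^{-\ii kx}\dd x$, we set
\[
\|\alpha\|_\pm^2:=\int_{\pm k>0}|k|\,|\hat\alpha(k)|^2\,\dd k\quad,\qquad\|\alpha\|^2:=\|\alpha\|_+^2+\|\alpha\|_-^2\quad.
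\]
These seminorms are invariant under translations and dilations. The completion of $\Cc(\bbR)$ with respect to $\|\cdot\|$ is $\K=L^2(|k|\,\dd k)=\K_+\oplus\K_-$, and complex conjugation of $\alpha$ exchanges the two summands. The following estimate is the only consequence of the Hadamard condition that we use.
\begin{lem}\label{lem:scaling}
Let $u$ be a smooth function with $\dd u\in\N^+$ near the support of a test function $\zeta$, and let $\omega$ be weakly Hadamard at all points of $\supp\zeta$. There is a constant $C$ such that, for all $\alpha\in\Cc(\bbR)$ and all sequences $c_j\in\bbR$ and $\ell_j\to0^+$,
\begin{equation}\label{eqn:scaling}
\limsup_{j\to\infty}\|\Phi(G_j)\|\leq C\,\|\alpha\|_-\quad,\qquad G_j:=\zeta\,\ell_j^{-1}\,\alpha'\big((u-c_j)/\ell_j\big)\quad.
\end{equation}
\end{lem}
\begin{proof}
By a partition of unity we may assume that $\zeta$ is supported in a neighborhood $U$ as in Definition \ref{def:weak}, on which $u$ is one of the coordinates of a chart. The sequence $G_j$ is bounded in $L^1$, and integration by parts shows that it tends to zero as a distribution. Approximating $\omega_2-H$ uniformly by smooth functions, we obtain $(\omega_2-H)(\overline{G_j},G_j)\to0$. We may thus assume that $\omega$ is Hadamard on $U$.

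Split $\alpha=\alpha_++\alpha_-$ according to the sign of $k$, and correspondingly $G_j=G_j^++G_j^-$. Since $(\dd u,-\dd u)\notin\N^-\times\N^+$, the norm $\|\Phi(\zeta e^{\ii ku})\|$ decays rapidly as $k\to+\infty$. Hence
\[
\|\Phi(G_j^+)\|\leq\int_0^\infty k\,\ell_j\,|\hat\alpha(\ell_jk)|\,\|\Phi(\zeta e^{\ii ku})\|\,\dd k=O(\ell_j)\quad.
\]
The same bound holds for the complex conjugate of $G_j^-$. By the CCR and (F3),
\[
\|\Phi(G_j^-)\|^2\leq\big\|\Phi\big(\overline{G_j^-}\big)\big\|^2+\big|\tau_U\big(\overline{G_j^-},G_j^-\big)\big|\leq O(\ell_j^2)+C'\,\|G_j^-\|_{H^{-1/2}}^2\quad.
\]
For a function $f$ of one variable one has $\|\zeta f(u)\|_{H^{-1/2}}\leq C''\|f\|_{H^{-1/2}(\bbR)}$. For $f(u)=\ell_j^{-1}\alpha_-'((u-c_j)/\ell_j)$ the right-hand side is at most a fixed multiple of $\|\alpha\|_-$.
\end{proof}

From now on we fix an evaporation end. Choose bump functions $\beta_H,\beta_C\geq0$ of $v$, each with integral $1$, supported in $(v_H,v_H+\eta)$ and $(v_C-\eta,v_C)$ respectively. Choose also a real cutoff $\chi_0\in\Cc(-\eta,\eta)$ which equals $1$ near $0$. Here $\eta>0$ is as small as needed. For $\alpha,\gamma\in\Cc(\bbR)$ we define spherically symmetric test functions on $N$ and on $O$ by
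\begin{equation}\label{eqn:tests}
G_\varepsilon(\alpha):=\frac{2\chi_0(u)\beta_H(v)}{r\,\Omega^2}\,\partial_u\big[\alpha(u/\varepsilon)\big]\quad,\qquad
F_{c,\ell}(\gamma):=\frac{2\chi_0(w)\beta_C(v)}{r\,\widetilde\Omega^2}\,\partial_w\big[\gamma((w-c)/\ell)\big]\quad.
\end{equation}
The next lemma says that rapidly oscillating profiles are transmitted past the endpoint.
\begin{lem}\label{lem:transmission}
Let $I=[u_1,u_2]\subseteq(-\delta,0)$ be such that $\chi_0=1$ on $I$ and on $h(I)$. Suppose that $\widetilde\alpha(u):=\alpha(u/\varepsilon)$ is supported in $I$ and that $\gamma((w-c)/\ell)$ is supported in $h(I)$. Put $\widetilde\gamma(u):=\gamma((h(u)-c)/\ell)$ and $Q:=\frac12\int_{I\times[v_H,v_C]}|V|\,\dd A$. Then
\begin{equation}\label{eqn:transmission}
\Big|\,\tau_N\big(G_\varepsilon(\alpha),F_{c,\ell}(\gamma)\big)-2\pi\int_I\widetilde\gamma\,\widetilde\alpha'\,\dd u\,\Big|\leq2\pi\,Q\,e^Q\,\|\alpha\|_\infty\|\gamma\|_\infty\quad.
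\end{equation}
\end{lem}
\begin{proof}
Abbreviate the two test functions by $G$ and $F$. The retarded solution $E^+_NG=\psi/r$ is spherically symmetric and vanishes where $u\leq u_1$ or $v\leq v_H$. By \eqref{eqn:reduced} it satisfies $\partial_u\partial_v\psi+q\psi=\frac12\beta_H\widetilde\alpha'$, with $q:=\frac14\Omega^2V$. Note that the integral of $|q|\,\dd u\,\dd v$ over $I\times[v_H,v_C]$ is $Q$. On this rectangle,
\[
\psi(u,v)=\tfrac12\,\widetilde\alpha(u)\int_{v_H}^v\beta_H\,\dd v'-\int_{u_1}^u\int_{v_H}^vq\,\psi\,\dd v'\,\dd u'\quad.
\]
Gronwall's inequality for $u\mapsto\sup_v|\psi(u,v)|$ gives $|\psi|\leq\frac12\|\alpha\|_\infty e^Q$. The advanced solution vanishes on $\supp F$, so
\[
\tau_N(G,F)=-\int_NF\,E^+_NG\,\vol=-4\pi\iint\widetilde\gamma'\,\beta_C\,\psi\,\dd u\,\dd v=4\pi\iint\widetilde\gamma\,\beta_C\,\partial_u\psi\,\dd u\,\dd v\quad.
\]
On the support of $\beta_C$ we have $\partial_u\psi=\frac12\widetilde\alpha'-\int_{v_H}^vq\,\psi\,\dd v'$. Inserting this proves \eqref{eqn:transmission}.
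\end{proof}

\begin{constr}[Joint scaling limit]\label{constr:limit}
Let $\omega$ be weakly Hadamard at all points of $S_H$ and $S_C$, and choose $\eta$ so small that Lemma \ref{lem:scaling} applies to both families in \eqref{eqn:tests}. Fix sequences $\varepsilon_j,\ell_j\to0^+$ and $c_j\to0$, and write $G_j:=G_{\varepsilon_j}$ and $F_j:=F_{c_j,\ell_j}$. Fix also a free ultrafilter on the indices $j$. Let $\Hil$ be the Hilbert space of bounded sequences in the GNS space, modulo null sequences, with inner product given by the limit along the ultrafilter. The sequences $\Phi(G_j(\alpha))$ and $\Phi(F_j(\gamma))$ define linear maps $\Phi_H,\Phi_C:\Cc(\bbR)\to\Hil$ with
\begin{equation}\label{eqn:bounds}
\|\Phi_H(\alpha)\|\leq C\|\alpha\|_-\quad,\qquad\|\Phi_C(\gamma)\|\leq C\|\gamma\|_-\quad.
\end{equation}
They extend continuously to $\K$ and vanish on $\K_+$. The bilinear form
\begin{equation}\label{eqn:kappa}
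\kappa(\alpha,\gamma):=\big\langle\Phi_H(\overline\alpha),\Phi_C(\gamma)\big\rangle-\big\langle\Phi_C(\overline\gamma),\Phi_H(\alpha)\big\rangle
\end{equation}
is, on $\Cc(\bbR)$, the limit of $\omega\big([\phi(G_j(\alpha)),\phi(F_j(\gamma))]\big)$ along the ultrafilter.
\end{constr}

\subsection{\label{subsec:causal}The case of causal fields}
The monogamy argument takes the following form. It makes no use of spherical symmetry.
\begin{lem}\label{lem:monogamy}
Let $\Phi_H$ and $\Phi_C$ be linear maps satisfying \eqref{eqn:bounds}. If $\kappa(\alpha,\gamma)=0$ for all $\alpha\in\Cc(0,\infty)$ and all $\gamma\in\Cc(\bbR)$, then $\kappa=0$.
\end{lem}
\begin{proof}
By continuity the hypothesis holds for all $\gamma\in\K$. Let $\gamma\in\K_-$. Then $\Phi_C(\overline\gamma)=0$, so the functional $T(\alpha):=\langle\Phi_H(\overline\alpha),\Phi_C(\gamma)\rangle$ equals $\kappa(\alpha,\gamma)$ and vanishes on $\Cc(0,\infty)$. It is continuous on $\K$ and vanishes on $\K_-$. Thus $T$ is a tempered distribution whose Fourier transform is supported in a half-line, i.e.\ the boundary value of a function holomorphic in a half-plane. As it vanishes on an interval, $T=0$. Since $\Phi_C$ vanishes on $\K_+$, the ranges of $\Phi_H$ and $\Phi_C$ are orthogonal.
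\end{proof}

\begin{theo}\label{theo:causal}
Let $M$ be a spacetime with a tame evaporation end. Then no state on $\AAA(M)$ is weakly Hadamard at all points of $S_H\cup S_C$.
\end{theo}
\begin{proof}
Suppose that $\omega$ is such a state. Choose $\varepsilon_j\to0$ and $Q_0$ with $\int_{D_{\varepsilon_j}}(|K|+|V|)\,\dd A\leq Q_0$ for all $j$. Put $c_j:=h(-2\varepsilon_j)$ and $\ell_j:=h(-\varepsilon_j)-h(-2\varepsilon_j)$, and consider the diffeomorphisms
\[
h_j:[-2,-1]\longrightarrow[0,1]\quad,\qquad h_j(x):=\big(h(\varepsilon_jx)-c_j\big)/\ell_j\quad.
\]
By \eqref{eqn:redshift}, the ratio of any two values of $h_j'$ is at most $e^{Q_0+1}$ for large $j$. The $h_j$ are therefore uniformly bi-Lipschitz. After passing to a subsequence, they converge uniformly to a homeomorphism $h_\infty$.

Apply Construction \ref{constr:limit} to these sequences. If $\alpha\in\Cc(0,\infty)$, then $G_j(\alpha)$ is supported in $N\cap\{u>0\}$. By (E3) and (G3), we have $\kappa(\alpha,\gamma)=0$ for all $\gamma$. Lemma \ref{lem:monogamy} gives $\kappa=0$.

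Now let $\alpha\in\Cc(-2,-1)$ and $\gamma\in\Cc(0,1)$, both bounded by $1$ in absolute value. Then $G_j(\alpha)$ and $F_j(\gamma)$ are supported in $N$, where the CCR hold by Proposition \ref{prop:descent}. From Lemma \ref{lem:transmission} and $\kappa(\alpha,\gamma)=0$ we obtain
\[
\Big|\int_{-2}^{-1}(\gamma\circ h_\infty)\,\alpha'\,\dd x\Big|\leq Q_0\,e^{Q_0}\quad.
\]
As $h_\infty$ is a homeomorphism, the supremum of the left-hand side over $\gamma$ is the total variation of $\alpha$. This can be made arbitrarily large, which is a contradiction.
\end{proof}

\begin{rem}\label{rem:flat}
Einstein causality cannot be omitted from Theorem \ref{theo:causal}. Remove the half-line $\{t=0,\ x\leq0\}$ from two-dimensional Minkowski spacetime and take the product with $\bbS^2$. With $u=w=t-x$ and $v=t+x$, this spacetime has a tame evaporation end of redshift exponent $1$. The field restricted from the full product spacetime satisfies (G1) and (G2) and has Hadamard states. It violates (G3), because it propagates through the removed half-line.
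\end{rem}

\subsection{\label{subsec:acausal}The case of arbitrary fields}
If the redshift exponent is less than $1$, the obstruction is already visible in $N$. We say that a state $\omega$ on $\AAA(N)$ has a \textit{weakly Hadamard limit} at $x\in S_C$ if there are $U\subseteq O$ and $H$ as in Definition \ref{def:weak} such that $\omega_2-H$ agrees on $(U\cap N)\times(U\cap N)$ with a function continuous on $U\times U$.
\begin{theo}\label{theo:acausal}
Consider an evaporation end with redshift exponent $0<a<1$. Let $\omega$ be a state on the Klein-Gordon algebra $\AAA(N)$ which is weakly Hadamard at all points of $S_H$. Then there is a point of $S_C$ at which $\omega$ has no weakly Hadamard limit.
\end{theo}
\begin{proof}
Suppose that $\omega$ has a weakly Hadamard limit at all points of $S_C$. Take any $\varepsilon_j\to0$ and set $c_j:=0$ and $\ell_j:=-h(-\varepsilon_j)$. Since $h$ is monotone, $h(\varepsilon_jx)/\ell_j\to-|x|^a$ locally uniformly on $(-\infty,0)$. For $\gamma\in\Cc(-\infty,0)$, the functions $F_j(\gamma)$ are supported in $N$ and the proof of Lemma \ref{lem:scaling} applies to them unchanged. Construction \ref{constr:limit} thus defines $\Phi_H$ on $\K$ and $\Phi_C$ on $\Cc(-\infty,0)$, subject to \eqref{eqn:bounds}.

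Let $A,T>0$ be constants to be chosen and let $\sigma\geq1$. On the upper half-plane put $Z:=\log z-\ii\pi$, where $0<\arg z<\pi$, and define
\[
\alpha_\sigma(z):=\exp\Big(\ii\sigma Z-\frac{\sigma Z^2}{2A}\Big)\quad,\qquad
\Gamma_\sigma(z):=\exp\Big(-\frac{\ii\sigma Z}{a}-\frac{\sigma Z^2}{2Aa^2}\Big)\quad.
\]
These are bounded holomorphic functions. Their boundary values are Schwartz functions which vanish to infinite order at $0$, and they belong to $\K_+$. For $t\in\bbR$,
\begin{align*}
\alpha_\sigma(-e^t)&=e^{\ii\sigma t-\sigma t^2/2A}\quad,&|\alpha_\sigma(e^t)|&=e^{\sigma b_1-\sigma t^2/2A}\quad,&b_1&:=\pi+\frac{\pi^2}{2A}\quad,\\
\Gamma_\sigma(-e^{at})&=e^{-\ii\sigma t-\sigma t^2/2A}\quad,&|\Gamma_\sigma(e^{at})|&=e^{-\sigma b_2-\sigma t^2/2A}\quad,&b_2&:=\frac{\pi}{a}-\frac{\pi^2}{2Aa^2}\quad.
\end{align*}
As $a<1$, we can fix $A$ so large that $b_2>b_1$. We then fix $T$ so large that $b_3:=T^2/2A>b_1$.

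Choose an even cutoff $0\leq\chi\leq1$ which equals $1$ on $[-T,T]$ and is supported in $(-T-1,T+1)$. Define $\gamma_\sigma\in\Cc(-\infty,0)$ by $\gamma_\sigma(-e^{at}):=\chi(t)\,\Gamma_\sigma(-e^{at})$. Using smooth cutoffs independent of $\sigma$, write
\[
\alpha_\sigma=\alpha_\sigma^{\mathrm{out}}+\alpha_\sigma^0+\alpha_\sigma^{\mathrm{in}}\quad,
\]
with the three terms supported in $(-\infty,-e^{T+2}]$, $[-e^{T+3},-e^{-T-3}]$ and $[-e^{-T-2},\infty)$ respectively. Let $\lesssim$ denote an inequality up to a constant times a power of $\sigma$. From $\|f\|^2\leq2\pi\|f\|_{L^2}\|f'\|_{L^2}$ and the Gaussian formulas above we obtain
\[
\|\alpha_\sigma\|\lesssim e^{\sigma b_1}\quad,\quad
\|\alpha_\sigma^{\mathrm{out}}\|\lesssim e^{-\sigma b_3}\quad,\quad
\|\gamma_\sigma\|\lesssim1\quad,\quad
\|\gamma_\sigma\|_-\leq\|\gamma_\sigma-\Gamma_\sigma\|\lesssim e^{-\sigma b_2}+e^{-\sigma b_3}\quad.
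\]
Since $\Phi_H(\alpha_\sigma)=0$, it follows from \eqref{eqn:bounds} and \eqref{eqn:kappa} that
\begin{equation}\label{eqn:small}
|\kappa(\alpha_\sigma,\gamma_\sigma)|\leq C^2\,\|\alpha_\sigma\|\,\|\gamma_\sigma\|_-\longrightarrow0\qquad\text{as }\sigma\to\infty\quad.
\end{equation}

We now evaluate the same quantity term by term. First, $|\kappa(\alpha_\sigma^{\mathrm{out}},\gamma_\sigma)|\leq2C^2\|\alpha_\sigma^{\mathrm{out}}\|\|\gamma_\sigma\|\to0$.

Second, let $\alpha\in\Cc(\bbR)$ be supported in $[-e^{-T-2},\infty)$. For large $j$, the support of $G_j(\alpha)$ lies at strictly larger $u$ and strictly smaller $v$ than that of $F_j(\gamma_\sigma)$. The two supports are causally disjoint in $N$, so $\kappa(\alpha,\gamma_\sigma)=0$. By continuity, $\kappa(\alpha_\sigma^{\mathrm{in}},\gamma_\sigma)=0$.

Third, apply Lemma \ref{lem:transmission} to $\alpha_\sigma^0$ and $\gamma_\sigma$, with $I=\varepsilon_j\,[-e^{T+3},-e^{-T-3}]$. This interval is covered by a fixed number of dyadic intervals, so $Q$ is bounded independently of $j$ and $\sigma$. Both profiles are bounded by $1$. Hence
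\[
|\kappa(\alpha_\sigma^0,\gamma_\sigma)|\geq2\pi\,\Big|\int_\bbR\chi(t)\Big(\ii\sigma-\frac{\sigma t}{A}\Big)e^{-\sigma t^2/A}\,\dd t\Big|-O(1)=2\pi\sqrt{\pi A\sigma}-O(1)\quad.
\]
The sum of the three terms is unbounded as $\sigma\to\infty$, in contradiction with \eqref{eqn:small}.
\end{proof}

\begin{cor}\label{cor:acausal}
Let $M$ have an evaporation end with redshift exponent $0<a<1$. Consider any unital $\ast$-algebra generated by a field on $M$ which satisfies (G1) and the CCR on $N$. Then no state on this algebra is weakly Hadamard at all points of $S_H\cup S_C$.
\end{cor}
\begin{proof}
The pullback of such a state to $\AAA(N)$ would contradict Theorem \ref{theo:acausal}.
\end{proof}
This applies in particular to the scalar field algebras of \cite{Janssen}, whenever $N$ lies in one patch of their defining cover, and it does not require them to be causal.

\subsection{\label{subsec:normal}Locally normal states}
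Both obstructions also hold for states which need not have a two-point function.
\begin{theo}\label{theo:normal}
Let $W(F)$ be unitary operators on a Hilbert space, for all real $F$ supported in $N$ or in $O$, which satisfy the Weyl relations of the Klein-Gordon field on $N$ and on $O$. Assume one of the following.
\begin{itemize}
\item[(a)] The end is tame, and $W(G)$ commutes with $W(F)$ whenever $G$ is supported in $N\cap\{u>0\}$ and $F$ is supported in $O$.
\item[(b)] The end has redshift exponent $0<a<1$.
\end{itemize}
Then there is no unit vector $\Psi$ whose state is normal with respect to quasi-free Hadamard states on the Weyl algebras of a neighborhood of $S_H$ and of a neighborhood of $S_C$.
\end{theo}
\begin{proof}
Suppose that $\Psi$ exists, and take the sequences from the proof of Theorem \ref{theo:causal} or \ref{theo:acausal}. Let $\Phi^0$ be the one-particle map of the reference state near $S_H$ and let $\alpha$ be real. The vectors $f_j:=\Phi^0(G_j(\alpha))$ are bounded by Lemma \ref{lem:scaling}. They tend weakly to zero, because a Hadamard two-point function smeared in one variable is smooth in the other. Evaluating between coherent vectors shows that $W(G_j(\alpha))-e^{-\|f_j\|^2/2}$ tends weakly to zero in the Fock representation. By normality,
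\[
\langle\Psi,W(G_j(\alpha))\Psi\rangle-e^{-\|f_j\|^2/2}\longrightarrow0\quad.
\]
The sequences $W(G_j(\alpha))$ therefore define a Weyl system $W_H(\alpha)$ on the space $\Hil$ of bounded sequences, in which the constant sequence $\Psi$ is a quasi-free vector. Its two-point function is the limit of that of the reference state. Consequently $\Phi_H(\alpha):=-\ii\,\frac{\dd}{\dd s}W_H(s\alpha)\Psi\big|_{s=0}$ exists in norm and is real-linear, and its complex-linear extension satisfies \eqref{eqn:bounds}. We define $W_C$ and $\Phi_C$ in the same way.

For every pair of profiles on which the two proofs use the value of the commutator, the real and imaginary parts satisfy $W_H(s\alpha)W_C(t\gamma)=e^{-stk}\,W_C(t\gamma)W_H(s\alpha)$. Here $k$ is the limit of $-\ii\,\tau_N(G_j(\alpha),F_j(\gamma))$, or $k=0$ by the commutativity assumed in (a). Taking the expectation value in $\Psi$ and differentiating at $s=t=0$ gives $\kappa(\alpha,\gamma)=k$. The remainder of each proof uses only these values and \eqref{eqn:bounds}.
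\end{proof}

\subsection{\label{subsec:examples}Examples of evaporating black holes}
\begin{ex}\label{ex:Vaidya}
Let $\mu:(v_\ast,0)\to(0,\infty)$ be any bounded smooth function, the \textit{evaporation law}, and extend it by zero to $v\geq0$. Let $M_\mu$ be the manifold $\{v>v_\ast,\ r>0\}\times\bbS^2$, together with the regular center $r=0$ for $v>0$, with the metric
\begin{equation}\label{eqn:Vaidya}
g=-\Big(1-\frac{2\varpi}{r}\Big)\dd v^2+2\,\dd v\,\dd r+r^2g_{\bbS^2}\quad,\qquad\varpi(v,r):=\mu(v)\,\vartheta(-v/r^3)\quad.
\end{equation}
Here $0\leq\vartheta\leq1$ is smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. This is the ingoing Vaidya metric, as used in \cite{Hiscock}, smoothed in the thin region $|v|\leq r^3$ so that laws such as Hawking's $\mu(v)=c\,(-v)^{1/3}$ give a smooth spacetime. If the extension of $\mu$ by zero is already smooth, one may instead take $\vartheta\equiv1$. The region $\{v>0\}$ is flat, and the Cauchy horizon is the cone $\{r=v/2\}$.
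\end{ex}

\begin{theo}\label{theo:Vaidya}
Let $m\geq0$, $\xi\in\bbR$ and the evaporation law $\mu$ be arbitrary.
\begin{itemize}
\item[(1)] The algebra $\AAA(M_\mu)$ contains the Klein-Gordon algebras of the two globally hyperbolic regions $M^-:=M_\mu\setminus\{v>0,\ r\leq v/2\}$ and $M^+:=\{v>0\}$, which cover $M_\mu$.
\item[(2)] Every sphere of the event horizon and every sphere of the Cauchy horizon are the spheres $S_H$ and $S_C$ of a tame evaporation end. Hence no state on $\AAA(M_\mu)$ is weakly Hadamard on both.
\item[(3)] If $\mu(v)=c\,(-v)^\nu$ near $v=0$, with $0<\nu<1$, then these ends have redshift exponent $\frac12$. Hence no Hadamard state on $M^-$ extends to a weakly Hadamard state on $M_\mu$, for any extension of the field algebra.
\end{itemize}
\end{theo}
\begin{proof}
Lemma \ref{lem:structure} verifies the hypotheses of Proposition \ref{prop:nontrivial}, which gives (1). It also provides the evaporation ends. For the metric \eqref{eqn:Vaidya} one has $\dd A=\dd r\,\dd v$ and
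\[
\frac{\Box_2r}{r}=\frac{2\varpi}{r^3}-\frac{2\,\partial_r\varpi}{r^2}\quad,\qquad K=\partial_r^2\Big(\frac{\varpi}{r}\Big)\quad.
\]
By \eqref{eqn:warped}, $\rho_1=2\,\partial_r^2\varpi/r$ and $\rho_2=2\,\partial_r\varpi/r^2$. Both are $O(r^{-3})$ and supported in $|v|\leq r^3$, so they are integrable over bounded regions of the $(v,r)$-plane. The strips lie in such a region and $\varpi\geq0$, so \eqref{eqn:matter} holds with $b:=\frac12|\rho_1|+|\rho_2|$. Now (2) follows from Proposition \ref{prop:automatic} and Theorem \ref{theo:causal}.

In the situation of (3), Lemma \ref{lem:Hawking} shows that $h(u)$ and $h'(u)$ are asymptotic to constant multiples of $|u|^{1/2}$ and $|u|^{-1/2}$. By \eqref{eqn:redshift} and \eqref{eqn:domination}, the integrals $\int_{D_\varepsilon}|V|\,\dd A$ are bounded. The redshift exponent is thus $\frac12$, and Theorem \ref{theo:acausal} applies.
\end{proof}

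\appendix
\section{\label{app:Vaidya}Technical details for Theorem \ref{theo:Vaidya}}
The function $v-r$ has timelike gradient, so $M_\mu$ is strongly causal. The outgoing radial null curves, which we call \textit{rays}, solve
\begin{equation}\label{eqn:ray}
\frac{\dd r}{\dd v}=\frac12-\frac{\varpi}{r}\quad.
\end{equation}
Along every future-directed causal curve, $v$ is non-decreasing and $\dd r\leq(\frac12-\frac{\varpi}{r})\,\dd v$. Such a curve can therefore cross rays only inwards.

On any compact subinterval of $(v_\ast,0)$, the right-hand side of \eqref{eqn:ray} is at most $-1$ for small $r$. A ray followed backwards thus stays away from $r=0$, and it stays bounded because $\varpi$ is bounded. Let $r_\rho$ be the ray through $(v,r)=(0,\rho)$. As $\rho\to0^+$, these rays decrease to a ray $r_H>0$ on $(v_\ast,0)$. Since $r_H<r_\rho$ for all $\rho$, we have $r_H(v)\to0$ as $v\to0^-$. The hypersurface $r=r_H(v)$ is the event horizon, and the black hole is
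\[
\B:=\{v<0,\ r<r_H(v)\}\quad.
\]

\begin{lem}\label{lem:structure}
The sets $M^\pm$ and $\B$ satisfy the hypotheses of Proposition \ref{prop:nontrivial}. For all $v_H\in(v_\ast,0)$ and $v_C>0$, there is an evaporation end contained in $M_\mu$, with $N\subseteq M^-$, whose spheres are the sections of the two horizons at $v_H$ and $v_C$.
\end{lem}
\begin{proof}
The sets $\B$, $M^+$ and $J:=M_\mu\setminus M^-$ contain their own causal futures. Hence $M^\pm$ are causally convex, and the disjoint sets $\B$ and $M^+$ are causally disjoint. The region $M^+$ is the complement of the causal past of a point in Minkowski spacetime, so it is globally hyperbolic. A causal diamond with vertices in $M^-$ has $v$ in a compact interval and $r$ bounded above, and it lies outside the ray traced backwards from its future vertex. It is thus relatively compact in $M^-$. As $M^-$ is strongly causal, it is globally hyperbolic.

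Let $U'$ be an open set which meets $J$, and let $U$ be an open set not contained in $\B\cup M^+$. Then $U'$ contains a point $x'$ in the interior of $J$, and $U$ contains a point $x$ with $v<0$ and $r>r_H(v)$. From $x$ we move inwards at constant $v$ to a ray $r_\rho$, and follow it to $v=0$. For small $\rho$, the point reached is in the past of $x'$, by the causal structure of Minkowski spacetime. So $U$ and $U'$ are not causally disjoint.

To construct the end, label the rays by $u:=r_H(v_H)-r|_{v=v_H}$. Then $r=r(u,v)$ with $\partial_ur<0$, and the metric takes the form in (E1) with $\Omega^2=-2\,\partial_ur$. On $M^+$ use $w:=v-2r$, so that $h(u)=-2r(u,0)$. Choose $v_\ast<v_-<v_H<v_0<0<v_1<v_C<v_+$ and a small $\delta$, and put $\delta':=-h(-\delta)<v_1$. The resulting sets $N$ and $O$ are causally convex, because $v$ and the ray labels are monotone along causal curves. Property (E3) holds because $N\cap\{u>0\}\subseteq\B$ and $O\subseteq M^+$.
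\end{proof}

\begin{lem}\label{lem:Hawking}
If $\mu(v)=c\,(-v)^\nu$ near $v=0$, with $0<\nu<1$, then $-h(u)\,h'(u)$ has a finite positive limit as $u\to0^-$.
\end{lem}
\begin{proof}
Along a ray we have $\partial_v(r^2)=r-2\varpi$. On the horizon this gives $r_H(v)^2\leq2\int_v^0\mu=O(|v|^{1+\nu})$. For $v$ near $0$ it follows that $r_H^3\leq|v|$, so $\varpi=\mu$ on the horizon, and also that $r_H\leq\mu$. Hence $r_H(v)^2\geq\int_v^0\mu$, and $1/r_H$ is integrable at $v=0$.

Differentiating \eqref{eqn:ray} with respect to $u$ yields
\begin{equation}\label{eqn:transport}
\partial_v\log(-r\,\partial_ur)=\frac{1}{2r}-\frac{\partial_r\varpi}{r}\quad.
\end{equation}
We integrate this over $[v_H,0]$ along $r_\rho$ and let $\rho\to0$. The integral of the first term converges to $\int\dd v/2r_H<\infty$ by monotone convergence. For fixed small $\eta>0$, the integral of the second term over $[v_H,-\eta]$ converges by smoothness. On $[-\eta,0]$ the radius is small and $|r^2-\rho^2|\leq C|v|$. The second term is $O(r^{-2})$ and is supported where $|v|\leq r^3$, which forces $r$ to be comparable to $\rho$. Its integral over $[-\eta,0]$ is therefore $O(\rho)$.

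At $v=v_H$ we have $-r\,\partial_ur=r\to r_H(v_H)>0$. So $-r\,\partial_ur$ has a finite positive limit at $v=0$ as well, where it equals $-\frac14h\,h'$.
\end{proof}

\end{document}
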